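\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{Lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\defeq}{\coloneqq}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\setlist{topsep=4pt,itemsep=3pt}

\title{A Short Proof of the Color-Degree Bound for Locally Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is \emph{$(k,F)$-locally-sparse} if no neighborhood contains more than $k$ copies of $F$. Anderson, Dhawan, and Kuchukova proved that, for a wide range of $s$, $t$, and $k$, a $(k,K_{s,t})$-locally-sparse correspondence cover of maximum degree $d$ can be colored from lists of size $Cd/\log(dk^{-1/(s+t)})$, where $C$ is $4+\eps$ or $8$ according to the size of $k$. We give a short, self-contained proof. It is a nibble that maintains one inequality per vertex, and each round is analyzed by one elementary lemma on the sets met by a random independent set. The only result we quote is the Lov\'asz Local Lemma. The argument gives $C=4+\eps$ throughout the range.
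\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite and simple, and logarithms are natural. We write $\chi(G)$ for the chromatic number of $G$ and $\Delta(G)$ for its maximum degree. The greedy bound $\chi(G)\leq\Delta(G)+1$ can be improved by a logarithmic factor when the neighborhoods of $G$ are sparse. Our purpose is to give a simple proof of a general theorem of this kind, due to Anderson, Dhawan, and Kuchukova \cite{ADK}.

\subsection{Preliminaries}

Alon, Krivelevich, and Sudakov \cite{AKS} proved that $\chi(G)=O(\Delta/\log f)$ if $G$ has maximum degree $\Delta$ and each neighborhood spans at most $\Delta^2/f$ edges, where $2\leq f\leq\Delta^2$. The following notion from \cite{ADK} counts copies of an arbitrary graph in place of edges.

\begin{defn}
Given a graph $F$ and a real number $k$, a graph $G$ is \emph{$(k,F)$-locally-sparse} if, for each vertex $v$, at most $k$ subgraphs of $G[N(v)]$ (induced or not) are isomorphic to $F$.
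\end{defn}

\subsection{Correspondence coloring and the color-degree setting}

We work with correspondence coloring, the extension of list coloring due to Dvo\v{r}\'ak and Postle \cite{DP}.

\begin{defn}
A \emph{correspondence cover} $\cH=(L,H)$ of $G$ consists of a graph $H$, whose vertices are called \emph{colors}, and a partition of $V(H)$ into independent sets $L(v)$, $v\in V(G)$, called \emph{lists}. The edges between $L(u)$ and $L(v)$ must form a matching, and there are none unless $uv\in E(G)$. A \emph{proper $\cH$-coloring} selects a color from each list so that no two selected colors are adjacent. A \emph{proper partial $\cH$-coloring} does so for some of the lists.
\end{defn}

In particular, a color has at most one neighbor in each list, and none in its own. In the \emph{color-degree setting}, the required list size is a function of $\Delta(H)$. This is at most $\Delta(G)$, and it can be far smaller.

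\subsection{Main results}

The theorem we reprove is the main result of \cite{ADK}.

\begin{theo}[{\cite[\S1.3]{ADK}}]\label{theo:main}
There is $\alpha>0$ with the following property. Let $\eps>0$, let $d$ be large in terms of $\eps$, and take integers $s\geq t\geq1$ and a real number $k$ with
\[
st\leq\frac{\alpha\,\eps\log d}{\log\log d}\qquad\text{and}\qquad 1/2\leq k\leq d^{(s+t)/10}.
\]
Put $C\defeq4+\eps$ if $k\leq d^{\eps(s+t)/200}$, and $C\defeq8$ otherwise. Let $\cH=(L,H)$ be a correspondence cover of a graph $G$ in which $H$ is $(k,K_{s,t})$-locally-sparse, $\Delta(H)\leq d$, and all lists have size at least $Cd/\log\left(dk^{-1/(s+t)}\right)$. Then $G$ has a proper $\cH$-coloring.
\end{theo}

The bound on copies of $K_{s,t}$ serves only to show that large subsets of a neighborhood have low edge density. We therefore prove the following more general statement.

\begin{theo}\label{theo:general}
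Let $0<\eps\leq1$, let $d$ be large in terms of $\eps$, and let $1\leq M\leq d^{1-\eps}$. Let $\cH=(L,H)$ be a correspondence cover of a graph $G$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{item:sparse} for each color $c$, every set $X\subseteq N_H(c)$ with $|X|\geq M$ spans at most $|X|^2/\log^2d$ edges,
\item\label{item:degree} $\Delta(H)\leq d$, and
\item\label{item:lists} all lists have size at least $(4+\eps)d/\log(d/M)$.
\end{enumerate}
Then $G$ has a proper $\cH$-coloring.
\end{theo}

It follows that Theorem~\ref{theo:main} holds for every fixed $\alpha$, with $C=4+\eps$ in both cases.

\subsubsection*{Structure of the paper}
Related work is reviewed in \S\ref{sec:previous}. In \S\ref{sec:overview} we define the invariant and outline the argument. One round of the nibble is analyzed in \S\ref{sec:procedure}, and both theorems are deduced in \S\ref{sec:proof}. We close with two remarks in \S\ref{sec:remarks}. The appendices prove two standard facts.

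\section{Discussion of previous work}\label{sec:previous}

\subsection{Bounds in terms of the maximum degree}

Kim \cite{Kim} showed that $(1+o(1))\Delta/\log\Delta$ colors suffice for graphs of girth at least five. For triangle-free graphs, Johansson \cite{Joh} obtained the same order of magnitude and Molloy \cite{Mol} the same constant. Recently, Davies and Tan \cite{DT} reached the constant $1+o(1)$ for correspondence coloring of graphs with a hereditary bound on the density of $K_{t,t}$ in neighborhoods. Deng, Tang, and Yang \cite{DTY} reached it for ordinary coloring of $K_{t,t,t}$-free graphs, and a preprint of OpenAI \cite{OAI} gives the bound $O_r(\Delta/\log\Delta)$ for correspondence coloring of $K_r$-free graphs. All of these theorems are stated in terms of $\Delta=\Delta(G)$, so none of them contains Theorem~\ref{theo:main}. Davies and Tan point out this distinction explicitly.

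\subsection{The color-degree setting}

The degree of a single color need not be concentrated during a nibble, even when $H$ is triangle-free. The remedy, due to Jamall \cite{Jam} and to Pettie and Su \cite{PS}, is to follow the average degree in each list and discard colors whose degree is too high. Alon and Assadi \cite{AA} used it for list coloring of triangle-free graphs. Anderson, Bernshteyn, and Dhawan \cite{ABD} used it to color $K_{1,s,t}$-free covers from lists of size $(4+o(1))d/\log d$, and \cite{ADK} builds on their analysis. Dhawan \cite{Dha} studied the case $s=t=1$ further. Average degrees also appear in the work of Glock and Sudakov \cite{GS} and Kang and Kelly \cite{KK} on independent transversals.

\subsection{Comparison of proof techniques with prior work}

The only earlier proof of Theorem~\ref{theo:main} known to us is the original one, which imports most of its probabilistic lemmas from \cite{ABD}. We retain its overall plan. In particular, our invariant \eqref{eq:good} is a rewriting of the average color-degree condition of \cite{PS,ABD,ADK}, and the leaves in our procedure play the role of the usual equalizing coin flips. The analysis is simplified in three places.

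\begin{enumerate}[label=(\arabic*)]
\item \emph{Concentration.} The original proof relies on Talagrand's inequality, a variant of it with exceptional outcomes, and a random partition of the edges at each list. We express the loss of a color and the loss of an edge as the same kind of event: a random independent set meets a prescribed set. One martingale then handles both, with no exceptional outcomes.
\item \emph{Expectation.} Our rounds remove only a $\log^{-2}d$ fraction of the colors, so union bounds are accurate enough. They replace the Harris--Kleitman inequality and the case analysis by degrees and codegrees.
\item \emph{Iteration.} All errors are absorbed into the two parameters of the invariant. We track neither two-sided estimates for list sizes nor an accumulated error, and the analysis of the recursion becomes a telescoping sum.
\end{enumerate}

The ingredients of our martingale lemma have precedents. Loh and Sudakov \cite{LS} also settle conflicts by a fixed order. The exponential moment computation is the usual one behind the inequalities of Freedman \cite{Fre} and of Alon, Kim, and Spencer \cite{AKimS}. The hypothesis that each vertex lies in few sets resembles the read-$k$ condition of \cite{GLSS}, which is applied to correspondence coloring in \cite{OAI}.

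\section{Proof overview}\label{sec:overview}

For a cover $(L,H)$ of $G$ and a vertex $v$, let $\ell(v)\defeq|L(v)|$, and let $e(v)\defeq\sum_{c\in L(v)}\deg_H(c)$ be the number of edges of $H$ with an end in $L(v)$.

\begin{defn}
For real numbers $m,D>0$, a cover is \emph{$(m,D)$-good} if every vertex $v$ satisfies
\begin{equation}\label{eq:good}
\sum_{c\in L(v)}\left(1-\frac{\deg_H(c)}{D}\right)\geq m,\qquad\text{or equivalently,}\qquad e(v)\leq D\,(\ell(v)-m).
\end{equation}
\end{defn}

To \emph{prune} an $(m,D)$-good cover is to delete all colors of degree greater than $D$. This removes only negative terms from the sum in \eqref{eq:good} and decreases no other term, so the cover stays $(m,D)$-good. As each term is at most $1$, the pruned cover satisfies
\begin{equation}\label{eq:pruned}
\Delta(H)\leq D\qquad\text{and}\qquad\ell(v)\geq m\quad\text{for all }v.
\end{equation}

We color $G$ in rounds. Each round lowers $D/m$ and $\log m$ by almost the same amount. A cover with $\Delta(H)\leq d$ and lists of size $q$ is $(q/2,2d)$-good, so $D/m$ starts at $4d/q$. When this ratio has dropped to a constant, $m$ is about $q\exp(-4d/q)$, which is still well above $M$ for $q=(4+\eps)d/\log(d/M)$. A standard fact, proved in Appendix~\ref{app:finish}, then completes the coloring.

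\begin{prop}\label{prop:finish}
If $\cH$ is an $(m,D)$-good cover of $G$ and $D/m\leq1/8$, then $G$ has a proper $\cH$-coloring.
\end{prop}

The link between Theorems~\ref{theo:main} and~\ref{theo:general} is the double count of K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST}, in the following form (compare \cite[\S2.1]{DT}). Its proof is in Appendix~\ref{app:KST}.

\begin{prop}\label{prop:KST}
Let $s\geq t\geq1$, $k\geq1/2$, and $0<\theta\leq1$. If a graph on $n>s\,\theta^{-t}(2k)^{1/(s+t)}$ vertices contains at most $k$ copies of $K_{s,t}$, then it has at most $\theta n^2$ edges.
\end{prop}

The one result we use without proof is the following.

\begin{theo}[{Lov\'asz Local Lemma; see \cite[Chapter 4]{MR}}]\label{theo:LLL}
Consider finitely many events, each having probability at most $\pi<1$ and each mutually independent of all but at most $N$ of the others. If $4\pi N\leq1$, then some outcome avoids all of them.
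\end{theo}

\section{The coloring procedure}\label{sec:procedure}

Throughout this section, $d$ is larger than a suitable absolute constant, $M\geq1$, and
\[
\theta\defeq1/\log^2d.
\]
Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ are absolute. Call a cover \emph{admissible} if it satisfies conditions \ref{item:sparse} and \ref{item:degree} of Theorem~\ref{theo:general} and its lists have size at most $d$. Admissibility is preserved when we delete colors, or vertices together with their lists.

\subsection{Algorithm overview}

The next lemma describes the effect of one round.

\begin{Lemma}\label{lemma:round}
Let $\cH=(L,H)$ be an admissible $(m,D)$-good cover of $G$, where
\[
m\geq M\log^8d\qquad\text{and}\qquad1/8\leq D/m\leq\log d.
\]
Then there is a proper partial $\cH$-coloring $\phi$ and, for each uncolored vertex $v$, a set $L'(v)\subseteq L(v)$ of colors with no neighbor in the image of $\phi$, such that the cover of the uncolored vertices induced by these sets is $(m',D')$-good. Here $m',D'>0$ satisfy
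\begin{equation}\label{eq:step}
\log m-\log m'=\bigl(1+O(1/\log d)\bigr)\theta\qquad\text{and}\qquad\frac Dm-\frac{D'}{m'}=\bigl(1+O(1/\log d)\bigr)\theta.
\end{equation}
\end{Lemma}

To prove it, we first prune $\cH$, so that \eqref{eq:pruned} holds. From here on, $L$, $H$, $\ell(v)$, and $e(v)$ refer to the pruned cover. We then run the following procedure.

\medskip
\hrule
\smallskip
\noindent\textbf{Algorithm 1.} One round.
\smallskip
\hrule
\begin{enumerate}[label=\arabic*.,ref=\arabic*]
\item Form a graph $J$ from $H$ by attaching new leaves to each color until its degree is exactly $\lfloor D\rfloor$. Fix a linear order on $V(J)$.
\item \emph{Activate} each vertex of $J$ independently with probability $p\defeq\theta/D$.
\item Let $I$ be the set of activated vertices that have no earlier activated neighbor.
\item If $I$ meets $L(v)$, let $\phi(v)$ be any color in $I\cap L(v)$. Otherwise leave $v$ uncolored and set $L'(v)\defeq\{c\in L(v):N_J(c)\cap I=\emptyset\}$.
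\end{enumerate}
\hrule
\medskip

The set $I$ is independent, so $\phi$ is proper. By construction, no color in $L'(v)$ has a neighbor in the image of $\phi$. The only estimate we need on $I$ is the following, whose proof uses nothing about $J$ except that $\Delta(J)\leq D$.

\begin{Lemma}\label{lemma:hit}
Let $n,\rho>0$. Let $\cT$ be a family of at most $n$ subsets of $V(J)$, with repetitions allowed, such that each member has size at most $10D$ and each vertex lies in at most $\rho n$ members. If $Z$ is the number of members that meet $I$, then
\[
\P\left[\,\Bigl|Z-p\sum_{T\in\cT}|T|\Bigr|>111\,\theta^2n\right]\leq2\exp\left(-\frac{\theta^3}{160\rho}\right).
\]
\end{Lemma}

\subsection{Proof of Lemma~\ref{lemma:round}}

Put $\rho\defeq10/m$ and $\eta\defeq pm=\theta m/D\leq8\theta$. Since $D\geq m/8\geq(M\log^8d)/8$, we have $\theta D\geq4$ and $\theta D^2\geq M^2$. For each vertex $u$, fix a set $B(u)\subseteq L(u)$ of size $\lfloor m\rfloor$. Given $v\in V(G)$, we write $\ell\defeq\ell(v)$ and apply Lemma~\ref{lemma:hit} to two families. If $v$ stays uncolored, $\ell'(v)$ and $e'(v)$ denote its parameters in the new cover.

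\smallskip
\emph{Colors.} The $\ell$ sets $N_J(c)$ with $c\in L(v)$ are pairwise disjoint and have size at most $D$. As $\rho\ell\geq1$, Lemma~\ref{lemma:hit} applies with $n=\ell$. When its estimate holds, at most $\theta\ell+111\theta^2\ell$ of these sets meet $I$. If $v$ is uncolored, this gives
\begin{equation}\label{eq:colors}
\ell'(v)\geq a\,\ell,\qquad\text{where }a\defeq1-\theta-111\theta^2.
\end{equation}

\smallskip
\emph{Edges.} For each of the $e(v)\leq D\ell$ edges $cc'$ of $H$ with $c\in L(v)$, let $u$ be the vertex with $c'\in L(u)$, and define
\[
T_{cc'}\defeq N_J(c)\cup N_J(c')\cup B(u).
\]
If $I$ meets $T_{cc'}$, then $c$ or $c'$ has a neighbor in $I$, or $u$ is colored. In each case the edge $cc'$ is absent from the new cover.

These sets have size at most $2D+m\leq10D$. To count those that contain a given $x\in V(J)$, consider the three parts of $T_{cc'}$ in turn.
\begin{itemize}
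\item The vertex $x$ has at most one neighbor $c\in L(v)$, and $c$ lies on at most $D$ edges.
\item It has at most $D$ neighbors $c'$, and each of them sends at most one edge to $L(v)$.
\item It lies in at most one set $B(u)$, and at most $\ell$ edges join $L(u)$ to $L(v)$.
\end{itemize}
The total is at most $2D+\ell=(2/\ell+1/D)D\ell\leq\rho D\ell$. Hence Lemma~\ref{lemma:hit} applies with $n=D\ell$.

Next we bound the sizes from below. The set $B(u)$ is disjoint from $N_J(c')$ and has at most the color $c'$ in common with $N_J(c)$. Allowing for rounding, we get
\[
|T_{cc'}|\geq2D+m-4-|N_H(c)\cap N_H(c')|.
\]
For fixed $c$, the sum of $|N_H(c)\cap N_H(c')|$ over $c'\in N_H(c)$ is twice the number of edges spanned by $N_H(c)$. By condition~\ref{item:sparse}, that number is at most $\max\{M^2,\theta D^2\}=\theta D^2$. (This is our only use of sparsity.) Therefore
\[
p\sum_{cc'}|T_{cc'}|\geq p\bigl((2D+m)\,e(v)-4D\ell-2\theta D^2\ell\bigr)\geq(2\theta+\eta)\,e(v)-3\theta^2D\ell.
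\]
When the estimate of Lemma~\ref{lemma:hit} holds and $v$ is uncolored, we conclude that
\begin{equation}\label{eq:edges}
e'(v)\leq b\,e(v)+114\theta^2D\ell,\qquad\text{where }b\defeq1-2\theta-\eta.
\end{equation}

\smallskip
\emph{All vertices at once.} Let $A_v$ be the event that the estimate of Lemma~\ref{lemma:hit} fails for at least one of the two families at $v$. Then
\[
\P[A_v]\leq4\exp(-\theta^3m/1600)\leq4\exp\bigl(-(\log^2d)/1600\bigr)\leq d^{-14}.
\]
Ignoring the edges of $G$ whose matchings are empty, we may assume $\Delta(G)\leq d^2$. Say that $u$ \emph{owns} the colors in $L(u)$ and the leaves attached to them. Every element of a set in the two families has its owner within distance $2$ of $v$. So $A_v$ is determined by the activations of vertices whose owners are within distance $3$ of $v$. It is thus mutually independent of the events $A_u$ with $u$ at distance more than $6$ from $v$, which leaves at most $d^{13}$ others. By Theorem~\ref{theo:LLL}, we can fix an outcome in which \eqref{eq:colors} and \eqref{eq:edges} hold for every uncolored $v$.

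\smallskip
\emph{The new parameters.} Note that $a,b>0$, and set
\[
D'\defeq\frac{(b+114\theta^2)D}{a}\qquad\text{and}\qquad m'\defeq\frac{bDm}{D'}.
\]
For every uncolored $v$, inequalities \eqref{eq:edges}, \eqref{eq:good}, and \eqref{eq:colors} give
\[
e'(v)\leq(b+114\theta^2)D\,\ell(v)-bDm\leq D'\bigl(\ell'(v)-m'\bigr),
\]
so the new cover is $(m',D')$-good. Finally, $D'/D=1-\theta-\eta+O(\theta^2)$ and $m'/m=1-\theta+O(\theta^2)$. It follows that $\log m-\log m'=\theta+O(\theta^2)$ and
\[
\frac{D'}{m'}=\bigl(1-\eta+O(\theta^2)\bigr)\frac Dm=\frac Dm-\theta+O(\theta^2\log d).
\]
As $\theta\log d=1/\log d$, this proves \eqref{eq:step}.\qed

\subsection{Proof of Lemma~\ref{lemma:hit}}

We begin with the mean. A member $T$ meets $I$ with probability at most $p|T|\leq10\theta$. For $x\in T$, consider the event that $x$ is the only activated vertex of $T\cup N_J(x)$. It implies $x\in I$ and has probability at least $p(1-11\theta)$. These events are disjoint for distinct $x\in T$, so $T$ meets $I$ with probability at least $p|T|-110\theta^2$. Hence
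\[
\Bigl|\E[Z]-p\sum_{T\in\cT}|T|\Bigr|\leq110\,\theta^2n.
\]

For concentration, reveal the activations in the order fixed on $V(J)$, and follow the conditional expectation of $Z$. Given the outcomes before $x$, let $\xi_x$ be the conditional expectation of $Z$ when $x$ is activated, minus the one when it is not. The martingale increment at $x$ is $(1-p)\xi_x$ with probability $p$, and $-p\xi_x$ otherwise.

Let $g(y)$ be the number of members of $\cT$ that contain $y$. Switching the activation of $x$, with all others held fixed, can change $I$ only at $x$ and at activated neighbors of $x$ that come \emph{later}. Those neighbors have not yet been revealed, so each is activated with probability $p$ whatever happened before $x$. Consequently,
\[
|\xi_x|\leq w_x\defeq g(x)+p\sum_{y\in N_J(x)}g(y).
\]
Since $pD\leq1$, we have $w_x\leq2\rho n$ and $\sum_xw_x\leq2\sum_xg(x)\leq20Dn$. Thus $p\sum_xw_x^2\leq40\theta\rho n^2$.

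The increment at $x$ has absolute value at most $w_x$, conditional mean $0$, and conditional variance at most $pw_x^2$. Take $\lambda\defeq\theta/(80\rho n)$, so that $\lambda w_x\leq1$. Applying the bound $\exp(z)\leq1+z+z^2$, valid for $|z|\leq1$, to one increment at a time gives
\[
\E\bigl[\exp\bigl(\pm\lambda(Z-\E[Z])\bigr)\bigr]\leq\exp\Bigl(\lambda^2p\sum_xw_x^2\Bigr)\leq\exp\left(\frac{\theta^3}{160\rho}\right).
\]
As $\lambda\theta^2n=\theta^3/(80\rho)$, Markov's inequality shows that $|Z-\E[Z]|>\theta^2n$ with probability at most $2\exp(-\theta^3/(160\rho))$.\qed

\section{Proof of Theorems~\ref{theo:main} and~\ref{theo:general}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{theo:general}]
Shrink every list to size $q\defeq\lceil(4+\eps)d/\log(d/M)\rceil$. Since $\eps\log d\leq\log(d/M)\leq\log d$, we have $4d/\log d\leq q\leq d$. The cover is now admissible and $(m_0,D_0)$-good, where $m_0\defeq q/2$ and $D_0\defeq2d$. Its ratio is
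\[
r_0\defeq\frac{D_0}{m_0}=\frac{4d}{q}\leq\frac{4}{4+\eps}\log(d/M)\leq\log d.
\]

Suppose that $i\geq0$ applications of Lemma~\ref{lemma:round} have produced an admissible $(m_i,D_i)$-good cover of the uncolored vertices, and let $r_i\defeq D_i/m_i$. Summing \eqref{eq:step} over these rounds gives $0<r_i\leq r_0$ and
\[
\log m_0-\log m_i=\bigl(1+O(1/\log d)\bigr)(r_0-r_i)\leq r_0+O(1).
\]
Hence, for $d$ large in terms of $\eps$,
\[
\frac{m_i}{M}=\Omega\left(\frac{(d/M)\exp(-r_0)}{\log d}\right)=\Omega\left(\frac{(d/M)^{\eps/(4+\eps)}}{\log d}\right)=\Omega\left(\frac{d^{\eps^2/5}}{\log d}\right),
\]
and so $m_i\geq M\log^8d$. Thus Lemma~\ref{lemma:round} can be applied again whenever $r_i>1/8$.

Each round lowers the ratio by at least $\theta/2$, so eventually $r_i\leq1/8$. Proposition~\ref{prop:finish} then colors the remaining vertices. The colors that survive a round have no neighbor among those used in it, so the union of all the partial colorings is proper.
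\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Fix any $\alpha>0$, and put
\[
\delta\defeq\min\{\eps,1\}/2\qquad\text{and}\qquad M\defeq2s\,k^{1/(s+t)}\log^{2t}d\geq1.
\]
We apply Theorem~\ref{theo:general} with $\delta$ in place of $\eps$. Condition~\ref{item:sparse} follows from Proposition~\ref{prop:KST}, applied to $H[X]$ with $\theta=1/\log^2d$, and condition~\ref{item:degree} is assumed. For large $d$ we have $st\leq\log d$, so $s\leq\log d$ and $t\leq\sqrt{\log d}$. Therefore
\[
M=k^{1/(s+t)}d^{o(1)}\leq d^{1/2}\leq d^{1-\delta},
\]
uniformly in $s$, $t$, and $k$. Since $dk^{-1/(s+t)}\geq d^{9/10}$, we also get $\log(d/M)=(1-o(1))\log\left(dk^{-1/(s+t)}\right)$. Condition~\ref{item:lists} follows, because both $4+\eps$ and $8$ are at least $4+2\delta$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The last deduction leaves room in all three parameters. The estimate $M=k^{1/(s+t)}d^{o(1)}$ needs only $s=d^{o(1)}$ and $t=o(\log d/\log\log d)$. Under these assumptions, the same proof gives Theorem~\ref{theo:main} with $C=4+\eps$ for all $1/2\leq k\leq d^{(1-\gamma)(s+t)}$, where $0<\gamma<1$ is fixed: take $\delta=\min\{\eps,\gamma\}/2$.

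The constant $4$ cannot be lowered by a different choice of starting parameters. For $x>1$, the initial cover is $((1-1/x)q,\,xd)$-good, which leads to the constant $x^2/(x-1)\geq4$. Cambie and Kang \cite{CK} conjectured that $1+o(1)$ suffices in the color-degree setting when $G$ is triangle-free. Our argument does not settle this.

\appendix

\section{Proof of Proposition~\ref{prop:finish}}\label{app:finish}

Prune the cover. By \eqref{eq:pruned}, we may then shrink every list to size $n\defeq\lceil m\rceil\geq8D$. Choose a color from each list uniformly and independently. For an edge of $H$, the event that both ends are chosen has probability $n^{-2}$. It is mutually independent of the events for all edges that avoid the two lists involved, and at most $2nD$ edges meet those lists. Since $4n^{-2}\cdot2nD\leq1$, Theorem~\ref{theo:LLL} gives a proper coloring.\qed

\section{Proof of Proposition~\ref{prop:KST}}\label{app:KST}

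For real $x$, let $\binom xj$ denote $x(x-1)\cdots(x-j+1)/j!$ if $x\geq j-1$, and $0$ otherwise. This function of $x$ is convex and nondecreasing, and it is at least $(x/j)^j$ for $x\geq j$.

Suppose the graph has more than $\theta n^2$ edges. As $2k\geq1$, we have $\theta n\geq\theta^tn>s\geq t$. For a set $T$ of $t$ vertices, let $f(T)$ be the number of its common neighbors. By convexity,
\[
\sum_Tf(T)=\sum_x\binom{\deg(x)}{t}\geq n\binom{2\theta n}{t}\geq n\,\frac{(\theta n)^t}{t!}\geq\theta^tn\binom nt.
\]
A set $T$ together with $s$ of its common neighbors determines a copy of $K_{s,t}$, and each copy arises at most twice. Using convexity again, we obtain
\[
2k\geq\sum_T\binom{f(T)}{s}\geq\binom nt\binom{\theta^tn}{s}\geq\left(\frac nt\right)^t\left(\frac{\theta^tn}{s}\right)^s\geq\left(\frac{\theta^tn}{s}\right)^{s+t}>2k,
\]
a contradiction.\qed

\end{document}
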